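\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\ck{{\mathcal K}}
\newcommand\ch{{\mathcal H}}
\newcommand\cx{{\mathcal X}}
\newcommand\cc{{\mathcal C}}
\newcommand\fk{{\mathfrak k}}
\newcommand\gD{\Delta}
\newcommand\gG{\Gamma}
\newcommand\gL{\Lambda}
\newcommand\gO{\Omega}
\newcommand\gS{\Sigma}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}
\newcommand\ran{\operatorname{ran}}
\newcommand\spn{\operatorname{span}}
\newcommand\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}

\begin{document}

\title{On the Hellinger types of multidimensional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf 1. Introduction.}
A self-adjoint operator is determined up to unitary equivalence by its
Hellinger types, that is, by a class of measures together with a multiplicity
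function. M.~M.~Malamud and S.~M.~Malamud [11] extended these invariants to
nonorthogonal operator measures, the form in which the spectral data of a
differential operator usually appear. This paper deals with the inverse
problem: which Hellinger types can a Schr\"odinger operator have?

In what follows $d\ge2$, and a Schr\"odinger operator is the closure $H_V$ in
$L^2(\R^d)$ of $-\gD+V$ on $C_c^\infty(\R^d)$, where $V$ is real and smooth and
the closure is required to be self-adjoint. Thus no domain, metric or boundary
condition is at our disposal.

In dimension one, the Gelfand--Levitan theory [7] allows one to prescribe the
spectral measure of a half-line operator on any bounded interval. The
multiplicity, however, is at most two on the whole line, and the singular
spectrum is simple by a theorem of I.~S.~Kac [9]. In higher dimensions one can
prescribe finitely many eigenvalues by choosing a metric [5], and the essential
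spectrum, as a set, by choosing a domain [8]; see also [3]. Particular spectral
types have been obtained with decaying potentials, most recently in [2]. Full
unitary invariants have been prescribed for Hankel operators [12] and, inside
the gaps, for self-adjoint extensions of certain symmetric operators [1].
We know of no such result for multidimensional Schr\"odinger operators.

We prove that every self-adjoint operator whose spectrum contains all
sufficiently large positive and negative numbers is unitarily equivalent to a
Schr\"odinger operator on $\R^d$. Consequently there are no restrictions at all
on the continuous part of a Schr\"odinger operator, nor on its part in a bounded
interval.

The main tool is an approximation theorem: every real compact self-adjoint
perturbation of $-\gD$ with compact support is a norm resolvent limit of
perturbations by smooth potentials. Nonlocal limits of local operators are known
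for Dirichlet forms [4], where the limit has to be Markovian. Here the nonlocal
term is arbitrary. It is produced by fast surface waves on spheres.

{\bf 2. Realization of Hellinger types.}
The main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$, and let $A$ be a self-adjoint operator in a separable Hilbert space
such that $\R\setminus\sigma(A)$ is bounded. Then there is a real
$V\in C^\infty(\R^d)$ such that $-\gD+V$ is essentially self-adjoint on
$C_c^\infty(\R^d)$ and $H_V$ is unitarily equivalent to $A$.

If $\sigma(A)=\R$, then $V$ can be chosen to agree with a given real smooth
function on a given ball.
\end{theorem}

The proof occupies Sections 3--7. According to [11], multiplication by the
independent variable in the space $L_2(\gS)$ of an operator measure $\gS$ has the
same type and the same multiplicity function as $\gS$. Hence Theorem \ref{main}
can be restated as follows.

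\begin{cor}
Every operator measure on $\R$ whose support has bounded complement is
spectrally equivalent, in the sense of {\rm[11]}, to the resolution of the
identity of a Schr\"odinger operator on $\R^d$. Every finite or infinite sequence
$[\mu_1]\succ[\mu_2]\succ\dots$ for which $\R\setminus\operatorname{supp}\mu_1$ is
bounded is the sequence of Hellinger types of such an operator.
\end{cor}

\begin{cor}
Let $A$ be an arbitrary self-adjoint operator in a separable Hilbert space.

(a) There is a Schr\"odinger operator on $\R^d$ whose absolutely continuous and
singular continuous parts are unitarily equivalent to those of $A$.

(b) For every bounded interval $I$ there is a Schr\"odinger operator on $\R^d$
whose spectral part in $I$ is unitarily equivalent to that of $A$.
\end{cor}

For (a), add to $A$ a diagonal operator with dense eigenvalues. For (b), add to
the part of $A$ in $I$ the multiplication operator in $L^2(\R\setminus I)$.

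For example, a Schr\"odinger operator on $\R^d$ can have Lebesgue spectrum of
multiplicity exactly three, or purely singular continuous spectrum of
multiplicity exactly two. It can also have pure point spectrum whose eigenvalues
are the rational numbers, each of infinite multiplicity.

Some hypothesis is needed at each end of the real axis. For a unit vector
$\varphi\in C_c^\infty$ we have
$\|(H_V-k^2)e^{ikx_1}\varphi\|\le2k\|\partial_1\varphi\|+C_\varphi$, so that
$\operatorname{dist}(\lambda,\sigma(H_V))=o(\sqrt\lambda)$ as
$\lambda\to+\infty$. Further, the lowest point of the spectrum of a semibounded
$H_V$ cannot be a multiple eigenvalue. Thus the theorem fails for some operators
with spectrum $(-\infty,0]$ or $[0,\infty)$. By [9] it fails for $d=1$. We do not
settle the corresponding problem for semibounded operators; our potentials are
necessarily unbounded below.

{\bf 3. Nonlocal limits of potentials.}
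From now on all spaces and operators are real, and are complexified when
nonreal numbers appear. By the spectral theorem this is no restriction on $A$.
We write $B_r=\{|x|<r\}$ and regard $L^2(B_r)$ as a subspace of $L^2=L^2(\R^d)$.
Sobolev spaces are denoted by $\ch^k$. An operator $K$ in $L^2$ is supported in a
set $\cc$ if $K=\one_\cc K\one_\cc$.

For self-adjoint operators, $L_j\to L$ means norm resolvent convergence. If
$L_j\to L$ and $B$ is any bounded operator, then
\begin{equation}\label{bdd}
\|(L_j+B-z)^{-1}-(L+B-z)^{-1}\|\to0
\end{equation}
uniformly on compact subsets of the resolvent set of $L+B$. This follows from
$L+B-z=(I+(B+i-z)(L-i)^{-1})(L-i)$.

\begin{dfn}
A self-adjoint operator $L$ in $L^2$ is attainable in an open set $\gO$ if
$-\gD+W_j\to L$ for some real $W_j\in C_c^\infty(\gO)$.
\end{dfn}

The class of operators attainable in $\gO$ is closed under limits and, by
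\eqref{bdd}, under addition of potentials from $C_c^\infty(\gO)$.

\begin{theorem}\label{dense}
Let $r>0$ and let $\cc\subset\{|x|>r\}$ be compact. There is $r'$, depending only
on $r$ and $\cc$, such that $-\gD+K$ is attainable in $\{r<|x|<r'\}$ for every real
compact self-adjoint operator $K$ supported in $\cc$.
\end{theorem}

We need three lemmas. The first concerns a $\delta'$-interaction; for the
approximation of such interactions on the line see [6]. By $u_+$ and $u_-$ we
denote the outer and inner traces of $u$ on a sphere.

\begin{lemma}\label{layer}
Let $\gG$ be the unit sphere, $c>0$ and $\beta_\pm\in L^\infty(\gG)$. The operator
$L$ associated with the form
$$
\int_{\R^d\setminus\gG}|\nabla u|^2+
\int_\gG\bigl(c(u_+-u_-)^2+\beta_+u_+^2+\beta_-u_-^2\bigr),
\qquad u\in\ch^1(\R^d\setminus\gG),
$$
is attainable in every neighbourhood $\gO$ of $\gG$.
\end{lemma}

\begin{proof}
The terms with $\beta_\pm$ are limits, in the norm of forms on
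$\ch^1(\R^d\setminus\gG)$, of terms $\int Wu^2$ with $W\in C_c^\infty(\gO)$.
Indeed, since the trace operators are compact, we may take $\beta_\pm$ smooth, and
then spread them over thin shells on the corresponding sides of $\gG$. So let
$\beta_\pm=0$.

Write $x=s\omega$, $\omega\in\gG$, and $S_\eps=\{1<s<1+\eps\}$. For small $\eps$
choose a smooth function $0<p(s)\le1$, equal to $1$ outside $(1,1+\eps)$, with
\begin{equation}\label{res}
\int_1^{1+\eps}\frac{ds}{s^{d-1}p(s)}=\frac1c .
\end{equation}
Put $W_\eps=\gD\sqrt p/\sqrt p$ and $(u,v)_p=\int p(\nabla u\cdot\nabla v+uv)$.
Then $(-\gD+W_\eps+1)^{-1}f=\sqrt p\,v_\eps$, where
$(v_\eps,v)_p=\int\sqrt p\,fv$ for all $v\in\ch^1(\R^d)$.

Let $\|f\|=1$, $u=(L+1)^{-1}f$ and $g=u_+-u_-$. By elliptic regularity,
$\|u\|_{\ch^2(\R^d\setminus\gG)}\le C$ and $\partial_su_+=\partial_su_-=cg$.
Define $\tilde u\in\ch^1(\R^d)$ by $\tilde u=u$ outside $S_\eps$ and
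$$
\tilde u=u-\theta(s)g(\omega)\ \text{ in }S_\eps,\qquad
\theta(s)=c\int_s^{1+\eps}\frac{dt}{t^{d-1}p(t)} .
$$
Let $\|v\|_p\le1$. The trace theorem in $B_1$ and \eqref{res} give
$\|v(s\,\cdot)\|_{L^2(\gG)}\le C$ for $1\le s\le1+\eps$. Consider
$(\tilde u,v)_p-\int\sqrt p\,fv$. By Green's formula, the complement of $S_\eps$
contributes
$$
c\int_\gG g(\omega)\bigl(v(\omega)-v((1+\eps)\omega)\bigr)\,d\omega+O(\sqrt\eps).
$$
The term $-\int_{S_\eps}p\,\theta'g\,\partial_sv$ cancels this integral exactly.
The other terms over $S_\eps$ are $O(\sqrt\eps)$, since $\|g\|_{\ch^1(\gG)}\le C$,
and $\|u\|_{\ch^1(S_\eps)}$ and $\|v\|_{L^2(S_\eps)}$ are $O(\sqrt\eps)$. Hence
$\|v_\eps-\tilde u\|_p=O(\sqrt\eps)$, and so
$\|\sqrt p\,v_\eps-u\|=O(\sqrt\eps)$ uniformly in $f$.
\end{proof}

Let $\cx$ be the Banach space of compact quadratic forms on $\ch^1(\R^d)$. The
resolvent at $i$ of the form sum $-\gD+\fk$ depends norm continuously on
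$\fk\in\cx$.

\begin{dfn}
Let $\gG$ be any sphere, and let $P_\ell$ be the orthoprojection in $L^2(\gG)$ onto
the spherical harmonics of degree $\ell$. A form $\fk[u]=(Tu|_\gG,u|_\gG)$ is
resonant on $\gG$ if $T$ is the weak limit of $\varsigma w_\ell P_\ell w_\ell$
along some sequence $\ell\to\infty$. Here $\varsigma=\pm1$ is fixed, and the
$w_\ell$ are uniformly bounded real measurable functions on $\gG$.
\end{dfn}

Resonant forms belong to $\cx$, and their real multiples are resonant.

\begin{lemma}\label{reson}
If $\fk$ is resonant on $\gG$, then $-\gD+\fk$ is attainable in every neighbourhood
$\gO$ of $\gG$.
\end{lemma}

\begin{proof}
By translation and dilation we may assume that $\gG$ is the unit sphere. Let
$|w_\ell|\le C_0$. Let $\gL_\pm>0$ be the outer and inner Dirichlet-to-Neumann
operators of $-\gD+\mu^2$. On harmonics of degree $n$, with $\nu=n+d/2-1$, they
equal
$$
\gL_+(n)=n+d-2+\mu\frac{K_{\nu-1}(\mu)}{K_\nu(\mu)},\qquad
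\gL_-(n)=n+\mu\frac{I_{\nu+1}(\mu)}{I_\nu(\mu)} .
$$
Both quotients of Bessel functions tend to zero as $n\to\infty$. Thus
$\gL=\gL_++\gL_-$ satisfies $\gL(n)=2n+d-2+o(1)$, and $\gL_+-\gL_-=d-2+e$ with $e$
compact. By the trace inequality we can fix $\mu$ so large that
$\gL\ge2C_0^2+2$.

Fix $0<t<1/2$ and put $\kappa=\gL(\ell)+\varsigma t$. Write $u_\pm=a\pm b$, and let
$L_\ell$ be the operator of the form
$$
\int_{\R^d\setminus\gG}|\nabla u|^2+
\int_\gG\bigl(-\kappa b^2+2(\sqrt t\,w_\ell-d+2)ab\bigr).
$$
Let $J$ be multiplication by $-1$ inside $\gG$ and by $1$ outside. Since
$$
4ab=u_+^2-u_-^2,\qquad -4b^2=(u_++u_-)^2-2u_+^2-2u_-^2,
$$
Lemma \ref{layer} with $c=\kappa/4$ shows that $JL_\ell J$ is attainable in $\gO$.

Let $\gamma_1a$ and $\gamma_2b$ be the decaying solutions of $(-\gD+\mu^2)u=0$ in
$\R^d\setminus\gG$ with traces $(a,a)$ and $(b,-b)$. The operators
$\gamma_j:L^2(\gG)\to L^2$ are compact. On functions $\gamma_1a+\gamma_2b$ the form
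of $L_\ell+\mu^2$ is given by the matrix
$$
\begin{pmatrix}\gL&G\\ G&\gL-\kappa\end{pmatrix},\qquad G=\sqrt t\,w_\ell+e,
$$
and these functions are orthogonal, with respect to the form, to all functions
with zero traces.

For large $\ell$ we have $|\gL(n)-\gL(\ell)|\ge1$ whenever $n\ne\ell$. Hence
$X=(\gL-\kappa)^{-1}$ satisfies $\|tX+\varsigma P_\ell\|\le2t$. Also $X\to0$
strongly as $\ell\to\infty$, so $\|Xe\|\to0$ and $\|\gamma_2X\|\to0$. The Schur
complement is therefore
$$
S=\gL-GXG=\gL+\varsigma w_\ell P_\ell w_\ell+O(t)+o(1),
$$
and $S\ge1$ for large $\ell$. If $R_D$ is the resolvent at $-\mu^2$ of the
Dirichlet Laplacian in $\R^d\setminus\gG$, block inversion gives
\begin{align*}
(L_\ell+\mu^2)^{-1}&=R_D+\gamma_2X\gamma_2^*
+(\gamma_1-\gamma_2XG)S^{-1}(\gamma_1-\gamma_2XG)^*,\\
(-\gD+\fk+\mu^2)^{-1}&=R_D+\gamma_1(\gL+T)^{-1}\gamma_1^* .
\end{align*}
Since $\gL^{-1/2}$ is compact, $(\gL+\varsigma w_\ell P_\ell w_\ell)^{-1}$ tends to
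$(\gL+T)^{-1}$ in norm. So the two resolvents differ by $O(t)+o(1)$. Letting
$\ell\to\infty$ and then $t\to0$, we see that $J(-\gD+\fk)J$ is attainable in
$\gO$.

It remains to remove $J$. We have shown that $-\gD+\fk$ is a limit of operators
$J(-\gD)J+W$ with $W\in C_c^\infty(\gO)$. The case $\fk=0$ shows that $J(-\gD)J$ is
attainable in $\gO$. Hence so are all these operators, and so is their limit.
\end{proof}

\begin{lemma}\label{sum}
If $\fk_1,\dots,\fk_n$ are resonant on spheres $\gG_1,\dots,\gG_n$ lying in an open
set $\gO$, then $-\gD+\fk_1+\dots+\fk_n$ is attainable in $\gO$.
\end{lemma}

\begin{proof}
We may change the forms by amounts arbitrarily small in $\cx$. After small
dilations the spheres are distinct, so that each meets the others in a set of
surface measure zero. Multiply the functions $w_\ell$ that define $\fk_i$ by the
indicator of the complement of a small neighbourhood of the other spheres. This
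is a small change, because the trace operator is compact. Now $\fk_i$ depends only
on the trace on a compact set $\cc_i\subset\gG_i$ that misses the other spheres.

Write $\mathfrak b=\fk_2+\dots+\fk_n$ as $\mathfrak b[u]=(T\tau u,\tau u)$, where
$\tau$ is the trace on $\cc'=\cc_2\cup\dots\cup\cc_n$. By Lemma \ref{reson},
$-\gD+W_j\to-\gD+\fk_1$, where $W_j\in C_c^\infty(\gO)$ vanish in a fixed
neighbourhood of $\cc'$. Let $R_j$ and $R$ be the resolvents of these operators at
$i$. Elements of the range of $R_j-R$ solve $(-\gD-i)v=0$ near $\cc'$, and hence
satisfy $\|\tau v\|\le C\|v\|$. The same holds for the adjoints. Thus
$\tau(R_j-R)$ and $(R_j-R)\tau^*$ tend to zero in norm, and then so does
$\tau(R_j-R)\tau^*$.

The operator $I+\tau R\tau^*T$ is invertible by the Fredholm alternative, since
$i$ is not an eigenvalue of $-\gD+\fk_1+\mathfrak b$. The formula
$$
(-\gD+W_j+\mathfrak b-i)^{-1}=R_j-R_j\tau^*T(I+\tau R_j\tau^*T)^{-1}\tau R_j
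$$
now gives $-\gD+\mathfrak b+W_j\to-\gD+\mathfrak b+\fk_1$. By induction on $n$,
the operators on the left are attainable in $\gO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Any two distinct points outside $\overline{B_r}$ lie on a sphere disjoint from
$\overline{B_r}$. To see this, invert in $\partial B_r$. The images lie on a sphere
inside $B_r$, for instance on the hyperbolic sphere of which they are the ends of a
diameter. Move this sphere slightly, keeping the two points on it, so that it
misses the origin, and invert back. For close points of $\cc$ small spheres will
do. So by compactness there is $r'$ such that any two distinct points of $\cc$ lie
on a sphere in $\gO=\{r<|x|<r'\}$.

By Lemma \ref{sum} and the Hahn--Banach theorem, it suffices to show that a
functional on $\cx$ which vanishes on all forms resonant on spheres in $\gO$
vanishes on the form $(Ku,u)$. Such a functional is
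$\fk\mapsto\sum\alpha_j\fk[u_j]$, where $\sum|\alpha_j|<\infty$ and
$\|u_j\|_{\ch^1}\le1$. Put $\Phi(x,y)=\sum\alpha_ju_j(x)u_j(y)$. For a sphere
$\gG\subset\gO$ let $\Phi_\gG\in L^2(\gG\times\gG)$ be the same series formed from
the traces. Let $Z_\ell(x,y)$ be the kernel of $P_\ell$, and let $z_\ell$ be the
constant $Z_\ell(x,x)$.

Every bounded sequence of operators in $L^2(\gG)$ has a weakly convergent
subsequence. Therefore $\iint\Phi_\gG Z_\ell\,w(x)w(y)\to0$ uniformly in $|w|\le1$.
By polarization,
$$
\eta_\ell:=\sup_{|w|,|w'|\le1}
\Bigl|\iint\Phi_\gG(x,y)Z_\ell(x,y)\,w(x)w'(y)\Bigr|\to0 .
$$
Grothendieck's inequality (see [13]) says that the integral is at most an absolute
constant times $\eta_\ell$ when $w(x)w'(y)$ is replaced by the inner product of two
measurable functions with values in the unit ball of a Hilbert space. Take these
to be $\varphi(x)z_\ell^{-1/2}Z_\ell(x,\cdot)$ and
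$\psi(y)z_\ell^{-1/2}Z_\ell(y,\cdot)$, where $|\varphi|,|\psi|\le1$. We get
$$
\iint\Phi_\gG(x,y)\,\varphi(x)\psi(y)\,z_\ell^{-1}Z_\ell(x,y)^2\to0 .
$$
Let $\vartheta$ be the angular distance from $x$ to $y$, and let $\alpha=d/2-1$.
Darboux's formula [15, Theorem 8.21.8] gives
$$
z_\ell^{-1}Z_\ell(x,y)^2=c_\gG(\sin\vartheta)^{2-d}
\cos^2\bigl((\ell+\alpha)\vartheta-\alpha\pi/2\bigr)+o(1),\qquad c_\gG>0,
$$
uniformly for $\vartheta$ in compact subsets of $(0,\pi)$. By the
Riemann--Lebesgue lemma,
$\iint\Phi_\gG\,\varphi(x)\psi(y)(\sin\vartheta)^{2-d}=0$ whenever $\vartheta$ stays
away from $0$ and $\pi$ on the support of $\varphi\otimes\psi$. Hence
$\Phi_\gG=0$.

For each centre $x_0$ and almost every radius $s$, the traces of the $u_j$ agree
almost everywhere with their pointwise values. So
$\Phi(x_0+s\omega,x_0+s\omega')=0$ for almost all $(x_0,s,\omega,\omega')$ such that
the corresponding sphere lies in $\gO$. The map
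$(x_0,s,\omega,\omega')\mapsto(x_0+s\omega,x_0+s\omega')$ is a submersion where
$\omega\ne\omega'$, and its image contains all pairs of distinct points of $\cc$.
Thus $\Phi=0$ almost everywhere on $\cc\times\cc$. This means that the trace class
operator with kernel $\one_\cc(x)\Phi(x,y)\one_\cc(y)$ is zero, whence
$\sum\alpha_j(Ku_j,u_j)=0$.
\end{proof}

{\bf 4. Partial models and their dilations.}
Let $A$ be as in Theorem \ref{main}, acting in $\ck$, with resolution of the
identity $E_A$. Fix $m\ge0$ such that $\sigma(A)\supset\{|\lambda|\ge m\}$, and put
$\ck_M=\ran E_A([-M,M])$. We consider bounded operators $\Psi:\ck\to L^2$ that
vanish on $\ck_M^\perp$ for some $M$. For them $\Psi A$ is bounded, and we set
$$
q_{L,\Psi}[v]=\|Lv\|^2-m^2\|v\|^2-\bigl((A^2-m^2)\Psi^*v,\Psi^*v\bigr).
$$

\begin{dfn}
A partial model in $B_\rho$ is a pair $(V,\Psi)$, where $V\in C_c^\infty(\R^d)$ and
$\Psi:\ck\to L^2(B_\rho)$ vanishes on some $\ck_M^\perp$, such that

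(a) $\Psi^*H_Vv=A\Psi^*v$ for all $v\in C_c^\infty(B_\rho)$;

(b) $\|\Psi\|<1$;

(c) $q_{H_V,\Psi}[v]\ge c\|v\|^2$ for some $c>0$ and all
$v\in C_c^\infty(B_\rho)$.
\end{dfn}

Here $\Psi^*$ is the part of the future spectral transform that has already been
built. Condition (b) is a strict Bessel inequality, and (c) will allow us to
place the missing part where $A$ has spectrum. Condition (a) means that
$(-\gD+V)\Psi=\Psi A$ in $B_\rho$ in the sense of distributions. By elliptic
regularity, $\Psi$ is bounded into $\ch^k(B_{\rho'})$ for all $k$ and all
$\rho'<\rho$. The restriction of a partial model to a smaller ball is a partial
model.

The next lemma is a dilation of Naimark's type.

\begin{lemma}\label{dil}
Let $(V,\Psi)$ be a partial model in $B_\rho$, and let $Q=(I-\Psi\Psi^*)^{1/2}$ in
$L^2(B_\rho)$. There is a self-adjoint operator $A'$ in $L^2(B_\rho)$ with
$A'^2\ge m^2+c$ such that, for $v\in C_c^\infty(B_\rho)$,
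\begin{equation}\label{rem}
A'Qv=QH_Vv,\qquad q_{H_V,\Psi}[v]=\|A'Qv\|^2-m^2\|Qv\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By (b), $Q$ is invertible. The operator $A_0:Qv\mapsto QH_Vv$ is densely defined.
By (a), it is symmetric and satisfies \eqref{rem}. By (c),
$\|A_0w\|\ge m'\|w\|$ with $m'^2=m^2+c$. By Krein's theorem [10], a symmetric
contraction defined on a subspace extends to a self-adjoint contraction on the
whole space. Let $X$ be such an extension of $m'A_0^{-1}$; passing to its real
part, we may take it real. It has dense range and hence is injective. Put
$A'=m'X^{-1}$.
\end{proof}

Approximate solutions will be corrected by means of an absorbing exterior.

\begin{lemma}\label{syl}
Let $L=H_V+K$, where $V\in C_c^\infty$ and $K$ is compact and self-adjoint. Let
$\Pi=\one_{\{|x|>r\}}$. Suppose that $L^2(B_r)$ contains no eigenvector of $L$ with
eigenvalue in $[-M,M]$. Then $[-M,M]$ lies in the resolvent set of $L-i\Pi$. For
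every bounded $G:\ck_M\to L^2$, the equation $(L-i\Pi)X-XA=G$ has exactly one
bounded solution $X:\ck_M\to\ch^2$, namely
\begin{equation}\label{ros}
X=\frac1{2\pi i}\oint(L-i\Pi-z)^{-1}G(z-A)^{-1}\,dz ,
\end{equation}
where the contour closely surrounds $[-M,M]$.
\end{lemma}

\begin{proof}
The operator $L-i\Pi$ is a relatively compact perturbation of $-\gD-i$. So
$L-i\Pi-\lambda$ is Fredholm of index zero for real $\lambda$. Taking imaginary
parts, we see that its kernel consists of eigenvectors of $L$ lying in $L^2(B_r)$.
Formula \eqref{ros} is Rosenblum's [14] and is checked by substitution. If $G=0$,
then $(L-i\Pi-z)^{-1}X=X(A-z)^{-1}$, and integration over the contour gives $X=0$.
\end{proof}

For $K=0$ the hypothesis of Lemma \ref{syl} always holds, by unique continuation.
We can now bring the Bessel inequality close to an equality on a given function.

\begin{lemma}\label{fill}
Let $(V,\Psi)$ be a partial model in $B_{\rho+1}$, let $f\in L^2(B_\rho)$, let
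$\Xi\subset\ck$ be finite, and let $\eps>0$. There is a partial model $(V,\Psi')$
in $B_\rho$ such that $\|\Psi'^*f\|>\|f\|-\eps$ and
$\|(\Psi'-\Psi)\xi\|_{L^2(B_\rho)}<\eps$ for $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Restrict $\Psi$ to $B_\rho$. It then becomes compact. Take $Q$ and $A'$ from
Lemma \ref{dil}. Fix $\alpha<1$ close to $1$ and $M$ large. The constants in
$O(\delta)$ below may depend on these choices.

Divide $\{m\le|\lambda|\le M\}$ into finitely many disjoint intervals $I_k$ of
positive length at most $\delta$. Let $e_k$ be the normalized vectors
$E_{A'}(I_k)Qf$, omitting those that vanish. Since $I_k\subset\sigma(A)$, the space
$\ran E_A(I_k)$ is infinite-dimensional. Since $\Psi$ is compact, we can choose unit
vectors $\xi_k\in\ran E_A(I_k)$, orthogonal to $\Xi$, such that the partial
isometry $Y=\sum(\cdot,\xi_k)e_k$ satisfies
$$
\|\Psi Y^*\|+\|\Psi A^2Y^*\|\le\delta .
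$$
Orthogonality of the spectral subspaces gives
$$
\|A'Y-YA\|\le2\delta,\qquad Y(A^2-m^2)Y^*\le A'^2-m^2+O(\delta).
$$
By \eqref{rem}, $(-\gD+V)QY-QYA=Q(A'Y-YA)$ in $B_\rho$. Apply Lemma \ref{syl} with
$K=0$, $r=\rho$ and $G=-Q(A'Y-YA)$. Then $\|X\|=O(\delta)$, and
$$
\Psi'=\Psi+\alpha\bigl(QY+\one_{B_\rho}\re X\bigr)
$$
satisfies (a). Moreover,
\begin{align*}
I-\Psi'\Psi'^*&=Q(I-\alpha^2YY^*)Q+O(\delta)\ge(1-\alpha^2)Q^2-O(\delta),\\
q_{H_V,\Psi'}[v]&\ge(1-\alpha^2)\,q_{H_V,\Psi}[v]-O(\delta)\|v\|^2,
\end{align*}
where the second line uses \eqref{rem}. So (b) and (c) hold for small $\delta$.
Finally, $Y$ vanishes on $\Xi$, and
$$
\|\Psi'^*f\|^2=\|\Psi^*f\|^2+\alpha^2\|E_{A'}([-M,M])Qf\|^2+O(\delta).
$$
This is arbitrarily close to $\|\Psi^*f\|^2+\|Qf\|^2=\|f\|^2$.
\end{proof}

{\bf 5. Nonlocal models.}
To extend a partial model to a larger ball we first allow nonlocal terms, which
are then removed by Theorem \ref{dense}. In this section $M$ is fixed. We call an
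operator rapidly decreasing if it is compact and its singular values are
$O(k^{-n})$ for every $n$. Such operators form an ideal. A bounded operator with
range in $C_c^\infty(B_r)$ that is bounded into every $\ch^k$ belongs to it.

\begin{dfn}
A nonlocal model is a triple $(L,\Psi,F)$ of the following kind. The operator $L$
is $H_V+K$, with $V\in C_c^\infty$ and $K$ compact and self-adjoint. The operator
$\Psi:\ck\to\ch^2$ is bounded and vanishes on $\ck_M^\perp$, and $F$ is a closed
subspace of $L^2$. There is a ball that supports $K$, the range of $\Psi$, and
$F$. Finally,

(a) the defect $D=L\Psi-\Psi A$ is rapidly decreasing and $\ran D\perp F$;

(b) $\|\Psi\|<1$ as an operator into $L^2$;

(c) $q_{L,\Psi}[v]>0$ for all nonzero $v\in F\cap\ch^2$;

(d) $F$ contains no eigenvector of $L$ with eigenvalue in $[-M,M]$.
\end{dfn}

The defect can be moved as far out as we wish.

\begin{lemma}\label{hop}
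Let $(L,\Psi,F)$ be a nonlocal model supported in $B_r$, and let
$\gO=\{r<|x|<r+1\}$. There is a compact operator
$T:L^2(\gO)\to L^2(B_r)\ominus F$, extended by zero, and an operator $\Psi'$ equal
to $\Psi$ in $B_r$, such that $(L+T+T^*,\Psi',L^2(B_r))$ is a nonlocal model
supported in $B_{r+1}$.
\end{lemma}

\begin{proof}
Let $D=\sum s_k(\cdot,\xi_k)g_k$ be the Schmidt expansion, so that
$g_k\in L^2(B_r)\ominus F$. Let $\{g_k'\}$ be an orthonormal basis of
$L^2(B_r)\ominus F$. Choose an orthonormal system
$\{h_k,h_k'\}\subset C_c^\infty(\gO)$ whose $\ch^2$-norms grow polynomially, for
instance rescaled bumps with disjoint supports. Put
$$
T_0=\sum s_k^{1/2}(\cdot,h_k)g_k+\sum2^{-k}(\cdot,h_k')g_k',\qquad
X=-\sum s_k^{1/2}(\cdot,\xi_k)h_k .
$$
For large $t$ let $T=tT_0$, $L'=L+T+T^*$ and $\Psi'=\Psi+t^{-1}X$. Then (b) holds.
Since $T_0X=-D$, the new defect is
$$
L'\Psi'-\Psi'A=tT_0^*\Psi+t^{-1}(H_VX-XA).
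$$
It is rapidly decreasing and has range in $L^2(\gO)$. This proves (a).

Let $v\in L^2(B_r)\cap\ch^2$. Then $L'v=Lv+tT_0^*v$, where the two terms lie in
$L^2(B_r)$ and $L^2(\gO)$ respectively. Also, $T_0^*v=0$ if and only if $v\in F$.
This gives (d), as well as
$$
q_{L',\Psi'}[v]=q_{L,\Psi}[v]+t^2\|T_0^*v\|^2 .
$$
Suppose that this is nonpositive for unit vectors $v_t$ along a sequence
$t\to\infty$. These vectors are bounded in $\ch^2$, and $T_0^*v_t\to0$. A
subsequence converges weakly in $\ch^2$ and strongly in $L^2$ to a unit vector
$v\in F$ with $q_{L,\Psi}[v]\le0$. This is impossible, so (c) holds for large $t$.
\end{proof}

\begin{lemma}\label{stab}
Let $(L,\Psi,L^2(B_r))$ be a nonlocal model, and let $H_{V_j}\to L$ with
$V_j\in C_c^\infty$. Then for large $j$ there are partial models $(V_j,\Psi_j)$ in
$B_r$ with $\|\Psi_j-\one_{B_r}\Psi\|\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{syl}, $\Psi$ is given by \eqref{ros} with $G=D-i\Pi\Psi$. The range
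of $G$ is orthogonal to $L^2(B_r)$. Define $X_j$ by the same integral with
$H_{V_j}$ in place of $L$. By \eqref{bdd} this is possible for large $j$, and
$\|X_j-\Psi\|\to0$. Hence $\Psi_j=\one_{B_r}\re X_j$ satisfies conditions (a) and
(b) for a partial model.

We claim that for some $\tau,c>0$
\begin{equation}\label{coer}
q_{L,\Psi}[v]+\tau\|\Pi v\|^2\ge c\,(\|Lv\|^2+\|v\|^2),\qquad v\in\ch^2 .
\end{equation}
Otherwise there are $v_n$ with $\|Lv_n\|^2+\|v_n\|^2=1$ and
$q_{L,\Psi}[v_n]+n\|\Pi v_n\|^2\le1/n$. Then $\Pi v_n\to0$. So a subsequence
converges weakly in $\ch^2$ and strongly in $L^2$ to some $v\in L^2(B_r)$ with
$q_{L,\Psi}[v]\le0$. Thus $v=0$. But then $q_{L,\Psi}[v_n]\to1$ along this
subsequence, a contradiction.

With $R=(L-i)^{-1}$, inequality \eqref{coer} reads
$$
I+R^*\bigl(\tau\Pi-1-m^2-\Psi(A^2-m^2)\Psi^*\bigr)R\ge c .
$$
For large $j$ it persists, with $c/2$ in place of $c$, when $L$ and $\Psi$ are
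replaced by $H_{V_j}$ and $\re X_j$. Taking $v\in C_c^\infty(B_r)$, we obtain (c).
\end{proof}

{\bf 6. Extension of a partial model.}
The following lemma supplies both the isometry of the limiting operator $\Psi$
and the essential self-adjointness of the limiting Schr\"odinger operator.

\begin{lemma}\label{ext}
Let $(V,\Psi)$ be a partial model in $B_\rho$, $\rho>2$. Let $f\in L^2(B_{\rho-1})$,
let $\Xi\subset\bigcup_M\ck_M$ be finite, and let $\eps>0$. Then there are
$\rho'>\rho+9$, a partial model $(V',\Psi')$ in $B_{\rho'}$, and a complex function
$u'\in C_c^\infty(B_{\rho'-3})$ such that

(i) $V'=V$ in $B_{\rho-2}$ and $\|\one_{B_{\rho-1}}(\Psi'-\Psi)\|<\eps$;

(ii) $\|\Psi'\xi\|_{L^2(B_{\rho+1})}>\|\xi\|-\eps$ for $\xi\in\Xi$;

(iii) $\|(H_{V'}-i)u'-f\|<\eps$.
\end{lemma}

\begin{proof}
{\it Step 1: an abstract solution.}
Take $M\ge m$ so large that $\Xi\subset\ck_M$ and $\Psi$ vanishes on $\ck_M^\perp$.
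With $Q$ and $A'$ from Lemma \ref{dil}, put
$$
\hat\ck=\ck_M\oplus L^2(B_\rho)\oplus\R^2,\qquad
\hat A=A\oplus A'\oplus(M+1),\qquad Uv=(\Psi^*v,Qv,0).
$$
The operator $U:L^2(B_\rho)\to\hat\ck$ is an isometry. We have $\hat AUv=UH_Vv$ for
every $v\in\ch^2$ with compact support in $B_\rho$. By duality, for $w$ in the
domain of $\hat A$,
\begin{equation}\label{dual}
(-\gD+V)U^*w=U^*\hat Aw\quad\text{in }B_\rho .
\end{equation}
In particular $U^*w\in\ch^2_{\rm loc}(B_\rho)$. Let $\mathbf e_1,\mathbf e_2$ be the
standard basis of $\R^2$. Define real vectors $\hat u_1,\hat u_2$ by
$$
\hat u=\hat u_1+i\hat u_2=(\hat A-i)^{-1}Uf+\delta(\mathbf e_1+i\mathbf e_2),
$$
where $\delta>0$ is so small that $\|(\hat A-i)\hat u-Uf\|<\eps/2$.

{\it Step 2: a nonlocal model.}
Let $\chi\in C_c^\infty(B_\rho)$, with $0\le\chi\le1$ and $\chi=1$ on $B_{\rho-1}$.
Put $G=(I-U\chi^2U^*)^{1/2}$. This operator vanishes on $UL^2(B_{\rho-1})$. Let
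$\mathcal E\subset\hat\ck$ be the span of $\Xi$ and of the vectors $\hat u_j$,
$\hat A\hat u_j$. Let $\iota$ be a partial isometry with initial space
$G\mathcal E$ and range in $C_c^\infty(\{\rho<|x|<\rho+1\})$. Then
$$
\Theta=\chi U^*+\iota G:\ \hat\ck\to L^2(B_{\rho+1})
$$
is a contraction, and it is isometric on $\mathcal E+UL^2(B_{\rho-1})$. Hence
$\Theta^*\Theta w=w$ on this subspace. Moreover, $\Theta Uv=v$ for
$v\in L^2(B_{\rho-1})$.

Put $u_j=\Theta\hat u_j\in\ch^2$ and $g_j=\Theta\hat A\hat u_j-H_Vu_j$. By
\eqref{dual}, $g_j=0$ in $B_{\rho-1}$. The functions
$\tilde u_j=\one_{\{|x|>\rho-1\}}u_j$ are linearly independent. Indeed, if a
combination of the $u_j$ lies in $L^2(B_{\rho-1})$, then the same combination of the
$\hat u_j$ lies in $\ran U$, and so has zero $\R^2$-component. The matrix
$$
(g_j,\tilde u_k)=(\hat A\hat u_j,\hat u_k)-(H_Vu_j,u_k)
$$
is symmetric. Therefore there is a self-adjoint operator $K_0$ with range in
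$\spn\{\tilde u_1,\tilde u_2,g_1,g_2\}$ such that $K_0\tilde u_j=g_j$. It is
supported in $\{\rho-1\le|x|\le\rho+1\}$. Set
$$
L_0=H_V+K_0,\qquad \Psi_0=\Theta|_{\ck_M},\qquad
F=L^2(B_{\rho-1})+\spn\{u_1,u_2\},
$$
and extend $\Psi_0$ by zero to $\ck$. It differs from $\chi\Psi$ by an operator of
finite rank with smooth range. So the defect $L_0\Psi_0-\Psi_0A$ is rapidly
decreasing.

Let $v=v_0+t_1u_1+t_2u_2\in F\cap\ch^2$, where $v_0\in L^2(B_{\rho-1})$, and let
$\hat v=Uv_0+t_1\hat u_1+t_2\hat u_2$. Then
\begin{equation}\label{copy}
v=\Theta\hat v,\qquad L_0v=\Theta\hat A\hat v ,
\end{equation}
and both $\hat v$ and $\hat A\hat v$ lie in the subspace on which $\Theta$ is
isometric. Thus $\Psi_0^*v$ and $\Psi_0^*L_0v$ are the $\ck_M$-components of
$\hat v$ and $\hat A\hat v$. It follows that $\Psi_0^*L_0v=A\Psi_0^*v$. As
$F\cap\ch^2$ is dense in $F$, the range of the defect is orthogonal to $F$.

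Let $w$ be the second component of $\hat v$. By \eqref{copy},
$$
q_{L_0,\Psi_0}[v]=\|A'w\|^2-m^2\|w\|^2+\bigl((M+1)^2-m^2\bigr)\delta^2|t|^2
\ge c\|w\|^2+\delta^2|t|^2 .
$$
Since $w=Qv_0+O(|t|)$ and $Q$ is invertible, this is at least $c_0\|v\|^2$ for some
$c_0>0$.

If $L_0v=\lambda v$ with $|\lambda|\le M$, then $\hat A\hat v=\lambda\hat v$, and
the $\R^2$-component gives $t=0$. Then $v$ is a compactly supported solution of
$H_Vv=\lambda v$, so $v=0$.

We conclude that $(L_0,\alpha\Psi_0,F)$ is a nonlocal model for all $\alpha<1$ close
to $1$. We have $\Psi_0=\Psi$ in $B_{\rho-1}$, and $\|\Psi_0\xi\|=\|\xi\|$ for
$\xi\in\Xi$. Fix $\alpha$ so close to $1$ that $\alpha\Psi_0$ satisfies the
inequalities in (i) and (ii) with $\eps/2$. The functions $u=u_1+iu_2$ and
$g=(L_0-i)u$ are supported in $B_{\rho+1}$, and $\|g-f\|<\eps/2$ by \eqref{copy}.

{\it Step 3: moving the defect twice.}
Apply Lemma \ref{hop} with $r=\rho+3$. We obtain a nonlocal model with operator
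$L_1=H_V+K_1$, where $K_1$ is supported in $\cc=\{\rho-1\le|x|\le\rho+4\}$. Since
$u_1,u_2\in F$, we have $L_1u=L_0u$. Let $r'>\rho+4$ be the number given by
Theorem \ref{dense} for the radius $\rho-2$ and the set $\cc$. Put $\rho'=r'+5$.

Apply Lemma \ref{hop} again, with $r=\rho'$. We obtain a nonlocal model
$(L_1+K_2,\Psi_2,L^2(B_{\rho'}))$, where $K_2$ is supported in
$\{\rho+3\le|x|\le\rho'+1\}$ and $\Psi_2=\alpha\Psi_0$ in $B_{\rho+3}$.

{\it Step 4: return to potentials.}
By Theorem \ref{dense} and \eqref{bdd}, we can first choose
$W_2\in C_c^\infty(\{|x|>\rho+2\})$ such that $L_1+W_2$ is as close as we wish to
$L_1+K_2$ in the norm resolvent sense. With $W_2$ fixed, we then choose
$W_1\in C_c^\infty(\{\rho-2<|x|<r'\})$ such that $H_{V'}$, where $V'=V+W_1+W_2$, is as
close as we wish to $L_1+W_2$. Lemma \ref{stab} provides a partial model
$(V',\Psi')$ in $B_{\rho'}$ satisfying (i) and (ii).

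Since $W_2u=0$, we have $u=(L_1+W_2-i)^{-1}g$. So $\tilde u=(H_{V'}-i)^{-1}g$ tends to
$u$ in $L^2$ as the choice of $W_1$ improves. For $|x|>r'$ we have $u=0$, while
$\tilde u$ solves the fixed equation $(-\gD+V+W_2-i)\tilde u=0$. By interior
estimates, $\tilde u\to0$ in $\ch^1(\{r'+1<|x|<r'+2\})$. If
$\zeta\in C_c^\infty(B_{r'+2})$ equals $1$ on $B_{r'+1}$, it follows that
$(H_{V'}-i)\zeta\tilde u\to g$. Fixing $W_1$ and mollifying $\zeta\tilde u$, we obtain
(iii).
\end{proof}

{\bf 7. Proof of Theorem \ref{main}.}
We start with a partial model $(V_1,0)$ in $B_{\rho_1}$, where $\rho_1\ge10$. In
general one can take $V_1=m+1$ in $B_{\rho_1}$. If $\sigma(A)=\R$, take $m=0$. Then
any $V_1\in C_c^\infty$ will do, since compactness and unique continuation give
$\|H_{V_1}v\|\ge c\|v\|$ on $C_c^\infty(B_{\rho_1})$. The potential will not be
changed in $B_{\rho_1-3}$, which accounts for the last assertion of the theorem.

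Let $\{\xi_n\}\subset\bigcup_M\ck_M$ be dense in $\ck$. Let $f_n\in L^2(B_n)$ be a
sequence that is dense in $L^2$ and takes each of its values infinitely often.
Suppose that partial models $(V_k,\Psi_k)$ in $B_{\rho_k}$ have been constructed for
$k\le n$. Put
$$
\gO_n=B_{\rho_n-3},\qquad \eta_k=\Psi_{k+1}^*f_k,\qquad
\Xi_n=\{\xi_k:k\le n\}\cup\{\eta_k:k<n\}.
$$
Apply Lemma \ref{fill} and then Lemma \ref{ext}, both with $\rho=\rho_n-1$, $f=f_n$,
$\Xi=\Xi_n$ and sufficiently small $\eps$. We obtain a partial model
$(V_{n+1},\Psi_{n+1})$ in $B_{\rho_{n+1}}$, with $\rho_{n+1}>\rho_n+8$ and
$V_{n+1}=V_n$ in $\gO_n$, and a function $u_n\in C_c^\infty(\gO_{n+1})$. For
$\xi\in\Xi_n$ they satisfy
\begin{gather}
\|(\Psi_{n+1}-\Psi_n)\xi\|_{L^2(\gO_n)}<2^{-n},\qquad
\|\Psi_{n+1}\xi\|_{L^2(\gO_{n+1})}>\|\xi\|-2^{-n},\label{one}\\
\|\eta_n\|>\|f_n\|-2^{-n},\qquad
\|(H_{V_{n+1}}-i)u_n-f_n\|<2^{-n}.\label{two}
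\end{gather}

Define $V\in C^\infty(\R^d)$ by $V=V_n$ in $\gO_n$, and let $S$ be $-\gD+V$ on
$C_c^\infty(\R^d)$. By the second inequality in \eqref{two}, the range of $S-i$ is
dense. Since $S$ is real, it is essentially self-adjoint.

By the first inequality in \eqref{one}, the contractions $\Psi_n$ converge on each
vector, locally in $L^2$, to a contraction $\Psi:\ck\to L^2$. The two inequalities
together give $\|\Psi\xi_k\|\ge\|\xi_k\|-2^{1-n}$ for all $n\ge k$. Hence $\Psi$ is
an isometry. Next, $\|\eta_n\|\le\|f_n\|$, and $\eta_n\in\Xi_j$ for all $j>n$.
Therefore
$$
\|\Psi^*f_n\|\,\|f_n\|\ge(\Psi\eta_n,f_n)\ge\|\eta_n\|^2-2^{-n}\|f_n\| .
$$
Let $n\to\infty$ along the indices for which $f_n$ equals a fixed $f$. By
\eqref{two}, $\|\Psi^*f\|=\|f\|$. Such $f$ are dense, so $\Psi$ is unitary.

Finally, let $v\in C_c^\infty(\R^d)$, and let $\xi$ lie in the domain of $A$. For
large $n$ we have $(Sv,\Psi_n\xi)=(v,\Psi_nA\xi)$. Passing to the limit, we get
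$S\subset\Psi A\Psi^*$. As $S$ is essentially self-adjoint, $H_V=\Psi A\Psi^*$.
\qed

\begin{center}
{\sc References}
\end{center}

{\bf 1.} {\it S. Albeverio, J. F. Brasche, M. M. Malamud and H. Neidhardt,}
J. Funct. Anal. {\bf 228}, 144--188 (2005).
{\bf 2.} {\it S. Becker and M. Yang,} Lenses make many points: Pure point spectrum
disproves Simon's $L^2$ conjecture, arXiv:2610.31637 (2026).
{\bf 3.} {\it J. Behrndt and A. Khrabustovskyi,} Math. Nachr. {\bf 295},
1063--1095 (2022).
{\bf 4.} {\it M. Camar-Eddine and P. Seppecher,} Math. Models Methods Appl. Sci.
{\bf 12}, 1153--1176 (2002).
{\bf 5.} {\it Y. Colin de Verdi\`ere,} Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 20},
599--615 (1987).
{\bf 6.} {\it P. Exner, H. Neidhardt and V. A. Zagrebnov,} Comm. Math. Phys.
{\bf 224}, 593--612 (2001).
{\bf 7.} {\it I. M. Gelfand and B. M. Levitan,} Izv. Akad. Nauk SSSR Ser. Mat.
{\bf 15}, 309--360 (1951).
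{\bf 8.} {\it R. Hempel, L. A. Seco and B. Simon,} J. Funct. Anal. {\bf 102},
448--483 (1991).
{\bf 9.} {\it I. S. Kac,} Izv. Akad. Nauk SSSR Ser. Mat. {\bf 27}, 1081--1112 (1963).
{\bf 10.} {\it M. G. Krein,} Mat. Sbornik {\bf 20(62)}, 431--495 (1947).
{\bf 11.} {\it M. M. Malamud and S. M. Malamud,} On the spectral theory of operator
measures, Funct. Anal. Appl. {\bf 36}, 154--158 (2002).
{\bf 12.} {\it A. V. Megretskii, V. V. Peller and S. R. Treil,} Acta Math. {\bf 174},
241--309 (1995).
{\bf 13.} {\it G. Pisier,} Bull. Amer. Math. Soc. {\bf 49}, 237--323 (2012).
{\bf 14.} {\it M. Rosenblum,} Duke Math. J. {\bf 23}, 263--269 (1956).
{\bf 15.} {\it G. Szeg\H{o},} Orthogonal polynomials, 4th ed., Amer. Math. Soc., 1975.

\end{document}
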